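# The fractional Yamabe problem on Poincaré–Einstein manifolds via harmonic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorems of Ndiaye, Sire and Sun for metrics of constant fractional curvature $Q^\gamma$, with $\gamma\in(0,1)\cup(1,2)$. The main observation is that the harmonic measure of an interior point defines a metric at infinity with the volume of the round sphere, whose curvatures $Q^\gamma$, $\gamma\le 1$, are pointwise at most those of the sphere. The proof uses no bubble expansions, barycenter method or positive mass theorem.

## 1. Introduction

Let $(X^{n+1},g)$, $n\ge2$, be a connected, smoothly conformally compact manifold with $\mathrm{Ric}=-ng$ and conformal infinity $(M,[h])$. Let $\lambda_1$ be the bottom of the $L^2$ spectrum of $-\Delta=-\Delta_g$. Let $P^\gamma_h$ be the fractional GJMS operator, and put

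$$Q_h^\gamma=P^\gamma_h1,\qquad 2^*=\frac{2n}{n-2\gamma},\qquad \mathcal Y^\gamma=\inf_{f\ne0}\frac{\langle P_h^\gamma f,f\rangle}{\|f\|_{2^*}^2}.$$

Write $\omega$ for the volume of the unit sphere $\mathbb S^n$, and $q_\gamma=\Gamma(\frac n2+\gamma)/\Gamma(\frac n2-\gamma)$ for its $Q^\gamma$-curvature.

**Theorem.** *Assume $\lambda_1>\frac{n^2}4-\gamma^2$ and one of the following.*

* **(I)** *$n\geq 2$, $0<\gamma<1$ and $\mathcal Y^\gamma>0$.*
* **(II)** *$n\geq 3$, $1<\gamma<\min\{2,n/2\}$, and some metric in $[h]$ has scalar curvature $R\ge0$ and $Q^\gamma\ge0$, $Q^\gamma\not\equiv0$.*

*Then some smooth metric in $[h]$ has $Q^\gamma\equiv q_\gamma$ and volume at most $\omega$.*

This contains both main theorems (1.1 and 1.2) of [NSS]. In case (II), their assumption $\lambda_1>\frac{n^2}4-(2-\gamma)^2$ implies ours.

### Previous results

González and Qing [GoQ] posed the problem. For $\gamma<1$ they solved it when $\mathcal Y^\gamma$ is below its value on the sphere. Local test functions give this inequality in high dimensions when $M$ is not locally conformally flat [GW, KMW]. In the locally conformally flat case that method leads to a positive mass conjecture [KMW], still stated as open in [ALW].

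Mayer and Ndiaye [MN] treated the locally conformally flat case by the Bahri–Coron barycenter method. Ndiaye, Sire and Sun [NSS] completed (I) and proved (II), using case-by-case energy expansions, interaction estimates and the barycenter method. Theirs is the only proof of the full statement that I know.

There are also relevant comparison theorems for conformal infinities of nonnegative classical Yamabe type, an assumption not made in (I).

* For $\gamma<1$, Wang and Zhou [WZ] bound $\mathcal Y^\gamma$ by the relative volume of $X$, extending the case $\gamma=1$ in [DJ, LQS]. They use a nonsmooth test function built from the distance, an analysis of the cut locus, and weighted energy inequalities.
* For $1<\gamma<2$, Zhou [Zh] bounds $\mathcal Y^\gamma$ in terms of $\mathcal Y^1$, starting from a classical Yamabe minimizer.

### The proof, and what is new

Put $\kappa=R_h/(n(n-1))$. For $n\ge3$, the operator $P^1_h=-\Delta_h+q_1\kappa$ is the conformal Laplacian, and $Q^1_h=q_1\kappa$.

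Say that $P^\gamma$ *satisfies* (MP) if it is invertible on $C^\infty(M)$ and

$$P^\gamma f\ge0,\quad P^\gamma f\not\equiv0\quad\Longrightarrow\quad f>0 .$$

This property is conformally invariant. Unless stated otherwise, we assume $0<\gamma<\min\{2,n/2\}$, $\gamma\ne1$ and $\lambda_1>\frac{n^2}4-\gamma^2$.

**Proposition A.** *Some metric in $[h]$ has volume $\omega$, satisfies $\kappa\le1$, and, if $\gamma<1$, satisfies $Q^\gamma\le q_\gamma$.*

**Proposition B.** *Let $\gamma>1$.*

1. *If $\kappa\equiv1$, then $Q^\gamma\le q_\gamma$.*
2. *If $\kappa\ge0$, $Q^\gamma\ge0$ and $Q^\gamma\not\equiv0$, then $\kappa>0$.*

**Proposition C.** *Under (I) or (II), $P^\gamma$ satisfies (MP). Under (II), so does $P^1$.*

**Proposition D** (here $\gamma=1$ is allowed, with no spectral assumption). *Suppose that $P^\gamma$ satisfies (MP). If some metric in $[h]$ has $Q^\gamma\le q_\gamma$ and volume at most $\omega$, then some metric in $[h]$ has $Q^\gamma\equiv q_\gamma$ and volume at most $\omega$.*

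*Proof of the Theorem.* Proposition C supplies (MP). In case (I), apply A and then D. In case (II), A and D with $\gamma=1$ give a metric with $\kappa\equiv1$ and volume at most $\omega$. By B(1) this metric has $Q^\gamma\le q_\gamma$, so D applies again. ∎

The new ingredients are Proposition A and this deduction. One smooth metric and a pointwise inequality replace all the test function estimates and the topology, regardless of dimension or conformal flatness. Neither a rigidity theorem nor the Aubin–Schoen theorem is needed.

The other ingredients have precedents, and are proved below.

* The gradient estimate used for A is due to Colding [Co] for $\mathrm{Ric}\ge0$, and to Mari, Rigoli and Setti [MRS] for negative lower bounds.
* B(1) is the pointwise comparison behind [Zh]. We shorten its proof to the convexity of a function of one variable. It uses Lee's eigenfunction [Le] and the comparison method of Guillarmou and Qing [GuQ].
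* The maximum principles in C are known [GoQ, CC]. We use the continuity argument of [GM, CC], with B(2) in place of the weighted geometry of [CC].
* D is an Aubin-type criterion, proved in the dual formulation used in [HY, HZ].

## 2. Preliminaries

Set

$$a=\tfrac n2-\gamma,\qquad s=\tfrac n2+\gamma,\qquad L=-\Delta-as,\qquad d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)} .$$

Thus $\lambda_1>as$. Note that $d_\gamma<0$ for $0<\gamma<1$, and $d_\gamma>0$ for $1<\gamma<2$.

### Standard facts

We use the following linear theory [Gr, MM, JS, GZ]; see also [CC, §2].

**Normal form.** Each $h\in[h]$ has a defining function $\rho$ such that $g=\rho^{-2}(d\rho^2+h_\rho)$ near $M$, with

$$h_\rho=h+O(\rho^2),\qquad dv_{h_\rho}=\big(1-\tfrac n4\kappa\rho^2+O(\rho^4)\big)dv_h .$$

Replacing $h$ by $\varphi^2h$ multiplies $\rho$ by a smooth function equal to $\varphi$ on $M$. For $f\in C^\infty(M)$ the normal form gives

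$$\Delta(\rho^\mu f)=\mu(\mu-n)\rho^\mu f+\rho^{\mu+2}\big(\Delta_hf-\tfrac n2\mu\kappa f\big)+O(\rho^{\mu+4}).\tag{1}$$

**The operator $P^\gamma_h$.** For $f\in C^\infty(M)$ there is a solution of $Lu_f=0$ with

$$u_f=f\rho^a+f_2\,\rho^{a+2}+d_\gamma^{-1}(P_h^\gamma f)\rho^s+o(\rho^s),\tag{2}$$

and this defines $P_h^\gamma$. By (1), $f_2=\frac{an\kappa}{8(1-\gamma)}$ when $f=1$. If $\gamma<1$, the second term of (2) is itself $o(\rho^s)$.

The operator $P_h^\gamma$ is a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|^{2\gamma}$. It satisfies $P^\gamma_{\varphi^{2/a}h}f=\varphi^{-s/a}P^\gamma_h(\varphi f)$.

**Two auxiliary functions.** For $o\in X$ there is a Green function $G>0$ with $-\Delta G=\omega\delta_o$, such that $\rho^{-n}G$ is smooth up to $M$. As $r=\operatorname{dist}(o,\cdot)\to0$, we have $G\sim r^{1-n}/(n-1)$ and $|\nabla G|\sim r^{-n}$.

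There is also a solution of $\Delta V=(n+1)V$ with $\rho V\to1$ at $M$ and $V\in\rho^{-1}C^\infty(\overline X)+\rho^{n+1}\log\rho\;C^\infty(\overline X)$.

### A comparison lemma

**Lemma 1.** *Let $w$ be locally Lipschitz on $X$, with $Lw\ge0$ weakly and $\liminf_{\rho\to0}\rho^{-a}w\ge0$. Then either $w\equiv0$, or $w\ge c\rho^s$ near $M$ for some $c>0$. Likewise $G\ge c\rho^n$ near $M$.*

*Proof.* Suppose $Lv\ge0$ in an open set, and the negative part $v_-$ has compact support there. Testing with $v_-$ gives $\int|\nabla v_-|^2\le as\int v_-^2$. Since $\lambda_1>as$, we get $v\ge0$.

Apply this to $w+\varepsilon u_1$ on $X$ and let $\varepsilon\to0$. It follows that $w\ge0$. Then $w$ is superharmonic, so $w\equiv0$ or $w>0$.

Suppose $w>0$, and put $b=\rho^s+\rho^{s+1}$. By (1),
$$Lb=-(2\gamma+1)\rho^{s+1}+O(\rho^{s+2})\le0$$
on a collar $\{\rho\le\delta\}$. Choose $c>0$ with $w>cb$ on $\{\rho=\delta\}$. The first paragraph, applied to $w-cb+\varepsilon u_1$ on $\{\rho<\delta\}$, gives $w\ge cb$.

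For $G$, use the ordinary maximum principle and the barrier $\rho^n+\rho^{n+1}$, which is subharmonic near $M$. ∎

### The model solution

On hyperbolic space, the radial solution of $Lu=0$ is $\Phi(\cosh r)$, where

$$\Phi(y)=c\,y^{-a}\,{}_2F_1\big(\tfrac a2,\tfrac{a+1}2;\tfrac{n+1}2;1-y^{-2}\big),\qquad y\ge1 .$$

The hypergeometric equation becomes

$$(y^2-1)\Phi''+(n+1)y\Phi'+as\,\Phi=0.\tag{3}$$

For a suitable $c>0$, the connection formula [AS, 15.3.6] and the duplication formula for $\Gamma$ give, as $y\to\infty$,

$$\Phi(y)=y^{-a}+\beta y^{-a-2}+d_\gamma^{-1}q_\gamma\,y^{-s}+o(y^{-s}),\qquad \beta=\frac{a(a+1)}{4(1-\gamma)}.\tag{4}$$

The function $\Phi$ is smooth on $[1,\infty)$, and positive because the series has positive coefficients. Equation (3) and its derivative read

$$\big((y^2-1)^{\frac{n+1}2}\Phi'\big)'=-as\,(y^2-1)^{\frac{n-1}2}\Phi,$$
$$\big((y^2-1)^{\frac{n+3}2}\Phi''\big)'=-(n+1+as)(y^2-1)^{\frac{n+1}2}\Phi'.$$

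Integrating from $y=1$ gives first $\Phi'\le0$ and then $\Phi''\ge0$.

## 3. The harmonic measure metric: proof of Proposition A

**The metric.** Fix $o\in X$. By Lemma 1, $\rho^{-n}G$ is positive on $M$. We can therefore choose $h\in[h]$ so that $\rho^{-n}G=1/n$ on $M$. The divergence theorem gives

$$\omega=\lim_{\varepsilon\to0}\int_{\{\rho=\varepsilon\}}\varepsilon^{1-n}\,\partial_\rho G\;dv_{h_\varepsilon}=\operatorname{vol}(M,h).$$

The probability measure $dv_h/\omega$ is the harmonic measure of $o$.

**A substitute for the distance.** Define a smooth function $t:X\setminus\{o\}\to(0,\infty)$ by

$$G=\int_t^\infty\sinh^{-n}\tau\,d\tau .$$

Then $|\nabla t|=\sinh^n t\,|\nabla G|$, so $t\to0$ and $|\nabla t|\to1$ at $o$. Since $G$ is harmonic, $\Delta t=n\coth t\,|\nabla t|^2$. Hence, for every smooth function $\psi$,

$$\Delta\,\psi(t)=|\nabla t|^2\big(\psi''(t)+n\coth t\;\psi'(t)\big).\tag{5}$$

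Put $z=2e^{-t}$. By (1) and by the definition of $t$, respectively,

$$nG=\rho^n\Big(1+\frac{n^2\kappa}{4(n+2)}\rho^2+O(\rho^3)\Big),\qquad nG=z^n\Big(1+\frac{n^2}{4(n+2)}z^2+O(z^4)\Big).$$

Take $n$-th roots and use the inverse function theorem. We find that $z$ is smooth up to $M$, with $z=\rho\big(1+\frac{n(\kappa-1)}{4(n+2)}\rho^2+O(\rho^3)\big)$. Therefore

$$\cosh t=\rho^{-1}\big(1+O(\rho^2)\big),\qquad |\nabla t|^2=1+\frac{n(\kappa-1)}{n+2}\rho^2+O(\rho^3).\tag{6}$$

**The estimate $|\nabla t|\le1$.** Where $\nabla G\ne0$, Bochner's formula and the refined Kato inequality $|\nabla^2G|^2\ge\frac{n+1}n\big|\nabla|\nabla G|\big|^2$ give

$$|\nabla G|\,\Delta|\nabla G|\ge\tfrac1n\big|\nabla|\nabla G|\big|^2-n|\nabla G|^2 .$$

Thus $A=|\nabla G|^{(n-1)/n}$ satisfies $\Delta A\ge-(n-1)A$. By (5), $B=\sinh^{1-n}t$ satisfies $\Delta B=-(n-1)|\nabla t|^2B$. The quotient $\zeta=A/B=|\nabla t|^{(n-1)/n}$ therefore obeys

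$$B\Delta\zeta+2\langle\nabla B,\nabla\zeta\rangle=\Delta A-\zeta\Delta B\ge(n-1)\big(|\nabla t|^2-1\big)A .$$

So $\zeta$ has no local maximum greater than $1$. Since $\zeta\to1$ at $o$ and at $M$, we obtain $|\nabla t|\le1$. By (6), it follows that $\kappa\le1$.

**The fractional curvature.** Let $\gamma<1$ and $w=u_1-\Phi(\cosh t)$. By (3) and (5),

$$Lw=as\,\big(1-|\nabla t|^2\big)\,\Phi(\cosh t)\ge0\qquad\text{on }X\setminus\{o\}.$$

Since $w$ is Lipschitz near $o$, this holds weakly on $X$. By (2), (4) and (6),

$$w=d_\gamma^{-1}(Q^\gamma_h-q_\gamma)\rho^s+o(\rho^s).$$

Lemma 1 gives $w\ge0$ near $M$. Since $d_\gamma<0$, we conclude that $Q_h^\gamma\le q_\gamma$. ∎

## 4. Proof of Proposition B

Here $n\ge3$ and $d_\gamma>0$. The maximum principle gives $V>0$, and (1) gives

$$V=\rho^{-1}\big(1+\tfrac14\kappa\rho^2+O(\rho^4)\big).$$

It follows that $V^2-|\nabla V|^2\to\kappa$ at $M$. As in [Le], Bochner's formula yields
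$$\Delta\big(V^2-|\nabla V|^2\big)=-2|\nabla^2V-Vg|^2\le0 .$$
Hence

$$V^2-|\nabla V|^2\ge\min_M\kappa.\tag{7}$$

Next, $V^{-a}=\rho^a-\frac a4\kappa\rho^{a+2}+O(\rho^{a+4})$. Since $a+4>s$ and $\frac{an}{8(1-\gamma)}+\frac a4=\beta$, we can rewrite (2) as

$$u_1=V^{-a}+\beta\kappa\rho^{a+2}+d_\gamma^{-1}Q_h^\gamma\rho^s+o(\rho^s).\tag{8}$$

*Part 1.* If $\kappa\equiv1$, then $V\ge1$ by (7), so $w=\Phi(V)-u_1$ is defined. By (3), (7) and the convexity of $\Phi$,

$$Lw=\Phi''(V)\big(V^2-1-|\nabla V|^2\big)\ge0 .$$

By (4) and (8), $w=d_\gamma^{-1}(q_\gamma-Q_h^\gamma)\rho^s+o(\rho^s)$. Lemma 1 gives $Q^\gamma_h\le q_\gamma$.

*Part 2.* Now let $w=V^{-a}-u_1$. By (7) and (8),

$$Lw=a(a+1)V^{-a-2}\big(V^2-|\nabla V|^2\big)\ge0,$$
$$w=-\beta\kappa\rho^{a+2}-d_\gamma^{-1}Q^\gamma_h\rho^s+o(\rho^s).$$

Since $Q_h^\gamma\not\equiv0$, we have $w\not\equiv0$. So $w\ge c\rho^s$ near $M$ by Lemma 1. At a zero of $\kappa$ this would force $Q^\gamma_h<0$. Hence $\kappa>0$. ∎

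## 5. Proof of Proposition C

Write $P=P_h^\gamma$ and $Q=Q^\gamma_h$.

**Case (I).** Lemma 1 applied to $u_f$, together with (2) and $d_\gamma<0$, shows that

$$f\ge0,\quad f\not\equiv0,\quad f(x)=0\quad\Longrightarrow\quad Pf(x)<0.\tag{9}$$

Let $\mu_0$ be the lowest eigenvalue of $P$. Given a smooth $F\ge0$ with $F\not\equiv0$, put $f_\mu=(P-\mu)^{-1}F$ for $\mu<\mu_0$. This is a continuous path in $C^\infty(M)$. By (9), $f_\mu\ge0$ implies $f_\mu>0$. So the set $\{\mu:f_\mu>0\}$ is open and closed in $(-\infty,\mu_0)$.

This set contains every $\mu<\min\{\mu_0,\min Q\}$. Indeed, if $m=\min f_\mu<0$, then $(P-\mu)(f_\mu-m)=F-m(Q-\mu)>0$. This contradicts (9) at a zero of $f_\mu-m$.

Hence $f_\mu>0$ for all $\mu<\mu_0$. Since $\mathcal Y^\gamma>0$, we have $\mu_0>0$, and taking $\mu=0$ gives (MP).

(One still gets $\mu_0>0$ if $\mathcal Y^\gamma$ is defined using only nonnegative functions. For suitable $F$, the functions $(\mu_0-\mu)f_\mu$ converge to a nonnegative lowest eigenfunction as $\mu\uparrow\mu_0$.)

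**Case (II).** Let $h$ be the metric in (II). By B(2) it has positive scalar curvature. A conformal infinity of positive scalar curvature of a connected Poincaré–Einstein manifold is connected [WY]. So $P^1$ satisfies (MP), by the classical maximum principle.

Suppose $Pf\ge0$ and $Pf\not\equiv0$. For $\tau\in[0,1]$ put $f_\tau=1-\tau+\tau f$. Then $Pf_\tau\ge0$ and $Pf_\tau\not\equiv0$. Let $T$ be the set of $\tau$ such that $f_\tau>0$ and $h_\tau=f_\tau^{2/a}h$ has positive scalar curvature. It is open and contains $0$.

To see that $T$ is closed, let $\tau_j\in T$ and $\tau_j\to\tau$. The functions $\psi_j=f_{\tau_j}^{(n-2)/(n-2\gamma)}$ are positive and satisfy $P_h^1\psi_j>0$. The weak Harnack inequality gives $\min\psi_j\ge c\int_M\psi_j$, with $c>0$ independent of $j$. Since $f_\tau\not\equiv0$, passing to the limit gives $f_\tau>0$. Now $h_\tau$ has $\kappa\ge0$, $Q^\gamma\ge0$ and $Q^\gamma\not\equiv0$, so $\tau\in T$ by B(2).

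Thus $1\in T$, and $f>0$.

Finally, if $Pf=0$, then $P(1+\lambda f)=Q$ for all $\lambda\in\mathbb R$. So $1+\lambda f>0$ for all $\lambda$, which forces $f=0$. Being elliptic and self-adjoint, $P$ is invertible. ∎

## 6. Proof of Proposition D

Let $h$ be the given metric and $K=(P_h^\gamma)^{-1}$. This is a classical pseudodifferential operator of order $-2\gamma\in(-n,0)$, with principal symbol $|\xi|^{-2\gamma}$. We use the following standard consequences [Ta].

* Its kernel is smooth off the diagonal, and $K(x,y)=(c_\gamma+o(1))\operatorname{dist}(x,y)^{2\gamma-n}$ uniformly at the diagonal. Here $c_\gamma|x-y|^{2\gamma-n}$ is the kernel of $I=(-\Delta_{\mathbb R^n})^{-\gamma}$.
* It is compact from $L^\ell$ to $L^m$ if $\frac1m>\frac1\ell-\frac{2\gamma}n$, and from $L^\ell$ to $C(M)$ if $\ell>\frac n{2\gamma}$.
* It gains $2\gamma$ derivatives in Hölder–Zygmund spaces.

By (MP), the kernel is nonnegative. Moreover $KF>0$ for every continuous $F\ge0$ with $F\not\equiv0$, since $F$ dominates a smooth function of the same kind.

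For $2<p\le2^*$, with conjugate exponent $p'$, set

$$\Theta_p=\sup\{\langle KF,F\rangle:\|F\|_{p'}=1\},\qquad\Theta=\Theta_{2^*}.$$

The Hardy–Littlewood–Sobolev inequality shows that $\Theta<\infty$. Hölder's inequality and the density of $C(M)$ show that $\Theta_p\to\Theta$ as $p\uparrow2^*$. On $\mathbb R^n$, Lieb's sharp inequality [Li] states that

$$\langle IF,F\rangle\le\Theta_S\,\|F\|^2_{2n/(n+2\gamma)},\qquad \Theta_S=q_\gamma^{-1}\omega^{-2\gamma/n}.\tag{10}$$

**Step 1: the test function.** We have $P_h^\gamma(q_\gamma K1-1)=q_\gamma-Q_h^\gamma\ge0$. If $Q^\gamma_h\not\equiv q_\gamma$, then $q_\gamma K1>1$ by (MP). Testing with a constant then gives

$$\Theta>q_\gamma^{-1}\operatorname{vol}(M,h)^{-2\gamma/n}\ge\Theta_S .$$

So if $\Theta\le\Theta_S$, the metric $h$ is already a solution. Assume from now on that $\Theta>\Theta_S$.

**Step 2: subcritical solutions.** For $p<2^*$, the map $K:L^{p'}\to L^p$ is compact. Hence $\Theta_p$ is attained by some $F$, and we may take $F\ge0$ because the kernel is nonnegative. Then $\varphi=F^{p'-1}$ satisfies

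$$\Theta_p\,\varphi=K(\varphi^{p-1}),\qquad\varphi\geq 0,\qquad\|\varphi\|_p=1.\tag{11}$$

If $\varphi\in L^\ell$ with $\ell\ge p$, this equation lets us lower $1/\ell$ by any amount less than $\frac{2\gamma}n-\frac{p-2}p$, which is positive. After finitely many steps we find that $\varphi$ is continuous.

**Step 3: no blow-up.** Let $p_j\uparrow2^*$, let $\varphi_j$ solve (11) with $p=p_j$, and suppose that $m_j=\max\varphi_j=\varphi_j(x_j)\to\infty$. Put

$$\delta_j=m_j^{-(p_j-2)/(2\gamma)},\qquad h_j=\delta_j^{-2}h,\qquad K_j=\delta_j^{\,n-2\gamma}K,\qquad U_j=\varphi_j/m_j .$$

Then $\delta_j\to0$ and $0\le U_j\le U_j(x_j)=1$. For large $j$,

$$\Theta_{p_j}U_j(x)=\int_MK_j(x,y)\,U_j(y)^{p_j-1}\,dv_{h_j}(y),\tag{12}$$
$$\int_MU_j^{p_j}\,dv_{h_j}=m_j^{(n-2\gamma)(p_j-2^*)/(2\gamma)}\le1 .$$

Uniformly in $j$, we have $K_j\le C\operatorname{dist}_{h_j}^{2\gamma-n}$, and $h_j$-balls of radius $r$ have volume at most $Cr^n$. By Hölder's inequality, the region $\operatorname{dist}_{h_j}(x,y)>r$ contributes at most $Cr^{2\gamma-n+n/p_j}$ to (12). The exponent tends to $-(n-2\gamma)/2$, so these tails are uniformly small for large $r$ and $j$.

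In $h_j$-normal coordinates at $x_j$, the metrics $h_j$ converge locally to the Euclidean metric. For fixed $x$, dominated convergence gives $K_j(x,\cdot)\to c_\gamma|x-\cdot|^{2\gamma-n}$ in $L^1_{\rm loc}(\mathbb R^n)$.

Pass to a subsequence such that $U_j^{p_j-1}\to H$ weak-$*$ in $L^\infty$ on every ball. By (12), $U_j$ converges at every point to $U=\Theta^{-1}IH$. Bounded convergence then gives $H=U^{2^*-1}$.

Since $U(0)=1$, we have $H\neq0$. Together with Fatou's lemma, this shows that $\alpha=\int_{\mathbb R^n} U^{2^*}$ lies in $(0,1]$. Now (10) yields

$$\Theta\alpha=\langle IH,H\rangle\le\Theta_S\,\alpha^{1+2\gamma/n}\le\Theta_S\,\alpha ,$$

contradicting $\Theta>\Theta_S$.

**Step 4: the limit.** A subsequence of $(\varphi_j)$ is therefore uniformly bounded. Since $K:L^\infty\to C(M)$ is compact, a further subsequence converges uniformly to a solution $\varphi$ of (11) with $p=2^*$. The positivity of $K$ gives $\varphi>0$, and bootstrapping gives $\varphi\in C^\infty(M)$.

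The metric $\varphi^{2/a}h$ has volume $1$ and $Q^\gamma\equiv1/\Theta$. A constant multiple of it has $Q^\gamma\equiv q_\gamma$ and volume $(q_\gamma\Theta)^{-n/(2\gamma)}<\omega$. ∎

This completes the proof of the Theorem.

**Remark (the solution is a minimizer).** The barycenter method produces only a critical point. The metric constructed here attains $\mathcal Y^\gamma$.

Indeed, $P^\gamma$ is a nonnegative operator: by hypothesis in case (I), and by [CC, Theorem 1.2] in case (II). The Cauchy–Schwarz inequality $\langle f,F\rangle^2\le\langle P^\gamma f,f\rangle\langle KF,F\rangle$ then gives $\mathcal Y^\gamma\ge1/\Theta$. If $\Theta>\Theta_S$, the metric of Step 4 has Yamabe quotient $1/\Theta$. If $\Theta\le\Theta_S$, the metric of Step 1 has quotient at most $1/\Theta_S\le1/\Theta$.
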